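\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\e}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\epsilon}
\newcommand{\CN}{\mathcal N}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CM}{\mathcal M}
\newcommand{\CD}{\mathcal D}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Rank and matching number have the same thresholds in sparse random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

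\begin{abstract}
We compare the rank of a sparse random matrix with independent entries to the size of the largest matching among its nonzero entries. Once the density is increased by a factor $1+\ep$, the former stochastically dominates the latter, up to a negligible error. The zero pattern, the probabilities and the values of the entries are arbitrary, provided the probabilities are at most $(\ln n)^{-C(\ep)}$. In this range, a random sparsification of any fixed matrix therefore becomes nonsingular at asymptotically the density at which it acquires a perfect matching.
\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

Let $W=(w_{ij})$ be an $n\times n$ complex matrix. We assume nothing about it; in particular, it may have zeros anywhere. Keep each entry independently with probability $p$, replace it by zero otherwise, and call the result $A(W,p)$. This paper is about the rank of $A(W,p)$.

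The positions of the zeros give an upper bound on the rank. For a set $S$ of rows of a matrix $A$, let $N(S)$ be the set of columns in which one of these rows is nonzero. The rows in $S$ span at most $|N(S)|$ dimensions, so $\rank A\le n-|S|+|N(S)|$.

\begin{definition}
The \textbf{matching number} of $A$ is
\[
\nu(A)=\min_S\,(n-|S|+|N(S)|).
\]
By Hall's theorem, this is the size $\nu(G)$ of a largest matching in the bipartite graph $G$ formed by the nonzero entries.
\end{definition}

Costello and Vu \cite{CV} studied the symmetric version of this model when no off-diagonal entry of $W$ vanishes. For $p=\Omega(\ln n/n)$ they proved that the upper bound is attained with probability $1-o(1)$, whatever the weights are. They asked what happens for non-symmetric matrices, for entries with unequal probabilities or with atoms away from zero, and for matrices $W$ that already contain zeros. All of these ask how far the following principle extends:

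\vskip2mm
\centerline{\it The rank of a sparse random matrix is decided by where its zeros are.}
\vskip2mm

Much is now known when the zeros are spread homogeneously. Bordenave, Lelarge and Salez \cite{BLS} found the asymptotic rank of $G(n,c/n)$, and Glasgow, Kwan, Sah and Sawhney \cite{GKSS} found the exact rank for $c\ne e$, in the bipartite case as well. Asymptotic formulas for arbitrary weights are proved in \cite{CEGHR,HMZ}. Basak and Rudelson \cite{BR} and Litvak and Tikhomirov \cite{LT} showed that zero rows and columns are the main cause of singularity in sparse Bernoulli matrices. Entries with different laws are allowed in \cite{Lee,Po}, under an anticoncentration assumption on every entry. Patterns with forced zeros have been treated in special classes, such as the dense profiles of Cook \cite{Co} and the band matrices of width $n^\alpha$, $\alpha>2/3$, of Han \cite{Han}.

For a general pattern one cannot expect dependencies to come from small sets of rows. Even in a regular bipartite graph, a perfect matching may appear long after the last isolated vertex has gone \cite{GLS}. Our first result says that the principle nevertheless holds for every $W$, up to an arbitrarily small relative change in $p$.

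\begin{theorem}\label{thm:W}
For every $\ep\in(0,1]$ there is $c>0$ such that, for every $W$, every $r$, every $0<p\le c$ and every $p'\in[(1+\ep)p,1/2]$,
\[
\P\big(\nu(A(W,p'))<r\big)\le \P\big(\rank A(W,p')<r\big)\le \P\big(\nu(A(W,p))<r\big)+n\exp(-p^{-c}).
\]
\end{theorem}

The error is $n^{-\omega(1)}$ as soon as $p\le(\ln n)^{-2/c}$. In this range, taking $r=n$ shows that \emph{the thresholds for nonsingularity and for a perfect matching differ by a factor of at most $1+\ep$}. The proof does not require knowing either threshold.

Theorem \ref{thm:W} is a special case of our main result, in which the entries have arbitrary laws.

\begin{theorem}\label{thm:main}
For every $\ep\in(0,1]$ there is $c>0$ such that the following holds. Let $0<\delta\le c$ and $p_{ij}\in[0,\delta]$. Let $A=(a_{ij})$ be an $n\times n$ matrix with independent complex entries satisfying
\begin{equation}\label{eq:atom}
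\sup_{v\in\C}\P(a_{ij}=v)\le 1-(1+\ep)p_{ij}.
\end{equation}
Let $G$ be the random bipartite graph that contains each edge $ij$ independently with probability $p_{ij}$. Then for every $r$,
\[
\P(\rank A<r)\le \P(\nu(G)<r)+n\exp(-\delta^{-c}).
\]
\end{theorem}

There are no assumptions on moments, degrees or expansion. Entries with $p_{ij}=0$ may be any constants, so rectangular matrices are included. Results on matchings in sparse random bipartite graphs thus become results on rank, with the same leading constant. Here is one example.

\begin{corollary}\label{cor:reg}
Fix $\ep>0$ and let $k=\omega(n/\ln^{1/3}n)$. Let $A$ have independent complex entries. Suppose that
\[
\sup_v\P(a_{ij}=v)\le1-(1+\ep)\frac{\ln n}{k}
\]
on some set of positions having exactly $k$ elements in each row and each column. Then $A$ is nonsingular with probability $1-o(1)$.
\end{corollary}

The case $k=n$ is the analogue for independent entries of the first conjecture in \cite{CV}.

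\begin{remark}
The factor $1+\ep$ cannot be dropped. Let $W$ consist of $n/2$ all-ones $2\times2$ blocks on the diagonal. Then $\nu-\rank$ is the number of blocks that survive intact, about $np^4/2$, while $\nu$ and the rank both fluctuate by $O(\sqrt n)$. So Theorem \ref{thm:W} fails for $\ep=0$ and $p'=p=n^{-1/10}$. The same example shows that $p$ must be small in terms of $\ep$.
\end{remark}

The proof begins with the Fourier comparison of Hal\'asz \cite{Hal} and the row replacement of Kahn, Koml\'os and Szemer\'edi \cite{KKS}. Its main step is a differential inequality in the style of Aizenman and Grimmett \cite{AG}. We apply it to the degree of a determinant with random exponents, a device familiar from \cite{MVV,Mu}. The next section explains the argument.

\section{The Idea of the Proof and the Main Lemmas}\label{sec:idea}

We will deduce Theorem \ref{thm:main} from its asymptotic form.

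\begin{theorem}\label{thm:asym}
Fix $\ep\in(0,1]$ and let $\delta=(\ln n)^{-\omega(1)}$. If $p_{ij}\le\delta$ and \eqref{eq:atom} holds, then
\[
\P(\rank A<r)\le\P(\nu(G)<r)+O(n^{-3}).
\]
\end{theorem}

Until Section \ref{sec:end} we work in this setting, with $n$ large and $1\le r\le n$. Put
\[
L=\ln n,\qquad \tau=\ep/100 .
\]
Implied constants may depend on $\ep$. We ignore events of probability zero.

If the nonzero entries were indeterminates, rank and matching number would agree. We therefore allow any nonzero entry to be perturbed generically, but we charge a random price for it. The least total price of rank $r$ is zero if the rank is already at least $r$, and infinite if the matching number is less than $r$. We will show that multiplying the budget by $e$ helps no more than multiplying the density by about $1+L^{-2}$. Only $O(L)$ such steps separate a budget that buys nothing from a budget that buys everything.

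\subsection*{Poisson vectors}
Let $\F$ be the field of fractions of the ring of finite sums $\sum c_\alpha z^\alpha$, with $c_\alpha\in\C$ and $\alpha$ real. Write $\deg$ for the degree in $z$, with $\deg0=-\infty$. The degree of a vector is the largest degree of a coordinate. The unit vectors are denoted by $\e_j$.

A \textbf{Poisson vector} $X$ is built as follows. Position $j$ receives a Poisson number of \textbf{points}, with mean $\mu_j$. Each contributes $(\pm w_j+\xi g)\e_j$ to $X$. Here $w_j\in\C\setminus\{0\}$ is fixed, the sign is uniform, and $\xi$ is a standard complex Gaussian. Depending on the position, $g$ is $0$, or $1$, or $z^{-a}$ with $a$ exponential of mean one. All choices are independent.

We consider $\C$-subspaces $V$ for which $\e_j\in V$ implies $g\e_j\in V$. This holds whenever $V$ is defined by upper bounds on the degrees of linear forms. Two observations will be used often. Points at positions with $\e_j\in V$ are independent of any event $X\in v+V$. And if $\xi$ is independent of $v,v'$ and $V$, then
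\begin{equation}\label{eq:gauss}
v+\xi v'\in V\quad\text{only if}\quad v,v'\in V .
\end{equation}

\begin{lemma}\label{lem:poisson}
Let $\phi=\P(X\in V)$ and $\lambda=\sum_{j:\e_j\notin V}\mu_j$, so that $\phi\ge e^{-\lambda}$. Let $c_j\phi$ be the probability that $X$ lies in $V$ after an extra independent point is added at $j$.
\begin{enumerate}
\item[(a)] $\P(X\in v+V)\le\phi$ for all $v$. If $N$ counts the points at a set of positions of total mean $b$, then $\E[N(N-1)\cdots(N-k+1);X\in v+V]\le b^k\phi$.
\item[(b)] $\sum_j\mu_j(1-c_j)\ge\min(1,\lambda)/12$, and $\phi\le\exp(-\min(1,\lambda)/12)$.
\item[(c)] The vectors $\e_j$ with $\P(X+w_j\e_j\in V)\ge\gamma\phi$ span at most $2\gamma^{-2}\ln(1/\phi)$ dimensions over $\C$ modulo $V$.
\item[(d)] If $V'\subset V$ is a subspace and $\P(X\in v+V)>0$, then
\[
\P(X\in v+V'\mid X\in v+V)\le\P(X\in V'\mid X\in V).
\]
\end{enumerate}
\end{lemma}

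\subsection*{The priced matrix}
Fix nonzero complex numbers $w_{ij}$ and $t\in[1,2]$. Declare each of $n$ rows \textbf{free} with probability $\tau$, and \textbf{ordinary} otherwise. Place a Poisson number of points, with mean $tp_{ij}$, in each cell $(i,j)$. A point $y$ adds $\pm w_{ij}+\xi_yz^{-a_y}$ to the entry. Its \textbf{cost} $a_y$ is $0$ in a free row and exponential of mean one in an ordinary row.

Border this $n\times n$ matrix by $n-r$ Gaussian columns and $n-r$ Gaussian rows, with zeros where they cross. Call the result $M$, and put
\[
\rho=\deg\det M\in[-\infty,0].
\]
The word \emph{cell} always refers to the original $n\times n$ block.

Every minor of $M$ has an expansion
\begin{equation}\label{eq:exp}
\sum_S z^{-a(S)}D_S\prod_{y\in S}\xi_y,\qquad a(S)=\sum_{y\in S}a_y .
\end{equation}
Here $S$ runs over sets of points of positive cost, and $D_S\in\C$ does not involve the Gaussians attached to points of positive cost. The numbers $a(S)$ are distinct, so different terms never cancel. If $\rho$ is finite, a single set $S$ gives the leading term of $\det M$. We call its points \textbf{used}. Their total cost is $|\rho|$.

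\begin{lemma}\label{lem:reduce}
For $t=e^\tau$ we have $\P(\rank A<r)\le\sup_w\P(\rho<0)$. For $t\ge1+\delta$ and any $w$ we have $\P(\rho=-\infty)\le\P(\nu(G)<r)$.
\end{lemma}

For $x>0$, let $\sigma<0$ be an independent random \textbf{level} with the increasing density $h(\sigma)=x/(x-\sigma)^2$. Set $h(-\infty)=0$ and
\[
H(x,t)=\P(\rho\le\sigma)=\E\frac{|\rho|}{x+|\rho|},\qquad I=-t\,\partial_tH .
\]
Our aim is to bound $-x\,\partial_xH$ by a small multiple of $I$. While $t$ is fixed, we write $p_{ij}$ for $tp_{ij}$ and $\delta$ for $2\delta$. The \textbf{weight} of a set of cells is the sum of their $p_{ij}$.

\subsection*{Cancellations}
Let $\rho_{ij}\le0$ be the degree of the $(i,j)$ cofactor. It depends on neither row $i$ nor column $j$.

\begin{definition}
The \textbf{depth} of the cell $(i,j)$ is $s_{ij}=\rho_{ij}-\sigma$. The cell is \textbf{pivotal} if $s_{ij}>0$. We write $\lambda_i=\lambda_i(\sigma)$ for the weight of the pivotal cells in row $i$, and $\lambda'_j=\lambda'_j(\sigma)$ for that in column $j$.
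\end{definition}

The \textbf{state} of row $i$ consists of $\sigma$ and all the data except the points of row $i$. Given the state, the row is $X+\beta$, where $X$ is a Poisson vector and $\beta$ lies in the border. Let $V$ be the space of vectors which, used as row $i$, give a determinant of degree at most $\sigma$. Then $\e_j\notin V$ exactly when $(i,j)$ is pivotal. By \eqref{eq:gauss}, $\rho\le\sigma$ exactly when $\beta\in V$ and $X\in V$.

Conditionally on the state of row $i$, define
\begin{align*}
\phi_i&=\P(\rho\le\sigma),\\
c_{ij}\phi_i&=\P(\rho\le\sigma\text{ after an extra point is added in }(i,j)),\\
\zeta_{ij}&=\E[1-e^{-\lambda'_j}\mid\rho\le\sigma],
\end{align*}
with $c_{ij}=\zeta_{ij}=0$ if $\phi_i=0$. Lemma \ref{lem:poisson} applies whenever $\phi_i>0$. In that case a pivotal cell has $c_{ij}=0$ if the row is free, and
\begin{equation}\label{eq:c}
c_{ij}\phi_i=e^{-s_{ij}}\P(X+w_{ij}\e_j\in V)
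\end{equation}
if it is ordinary, since the extra point must cost at least $s_{ij}$. Exchanging rows and columns defines $\phi'_j$, $c'_{ij}$ and $\zeta'_{ij}$.

Fix $s_0\in(0,1]$, and call a cell, or a point in it, \textbf{deep} if $s_{ij}\ge s_0$. For random variables $f=(f_{ij})$ put
\[
\CN(f)=\E\Big[\one_{\rho\le\sigma}\sum_{(i,j)\text{ deep}}p_{ij}f_{ij}\Big],\qquad
\CQ(f)=\E\Big[\one_{\rho\le\sigma}\sum_{y\text{ deep}}f_{i(y)j(y)}\Big].
\]
We identify events with their indicators, and we write $\CN_{s_0},\CQ_{s_0}$ when $s_0$ varies. A pivotal cell can be occupied while $\rho\le\sigma$ only if something cancels in the determinant. So $\CQ$ counts cancellations.

The Mecke formula \cite{LP} says that an expected sum over the points of a Poisson process can be computed by adding an independent extra point and integrating against the intensity. It gives
\begin{equation}\label{eq:mecke}
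\CQ(f)=\CN(cf)\quad\text{if each $f_{ij}$ is determined by the state of row $i$},
\end{equation}
and likewise for columns. Differentiating in $t$ gives
\[
I=\E\sum_{i,j}p_{ij}\phi_i(1-c_{ij})=\E\sum_{i,j}p_{ij}\phi'_j(1-c'_{ij}).
\]
Put $\Lambda=(I+n^{-3})/s_0$. From \eqref{eq:c} and Lemma \ref{lem:poisson}(b) we get
\begin{gather}
\CQ(1)\le\CN(1)\le2\Lambda,\label{eq:B1}\\
\E\sum_i\phi_i\min(1,\lambda_i)\le12I,\qquad \E\sum_j\phi'_j\min(1,\lambda'_j)\le12I.\label{eq:B2}
\end{gather}
Since $h$ is increasing, we also have, for every $s>0$,
\begin{gather}
\E\Big[h(\rho)\sum_j\min(1,\lambda'_j(\rho+s))\Big]\le\frac{12I}{s},\label{eq:B3}\\
\E\sum_{i,j}p_{ij}\one_{\rho\le\rho_{ij}-s_0}\,h(\rho_{ij}-s_0)\le\frac{8\Lambda}{s_0}.\label{eq:B4}
\end{gather}
For \eqref{eq:B3}, keep only the levels $\sigma\in[\rho,\rho+s]$ in \eqref{eq:B2}. For \eqref{eq:B4}, keep only the depths in $[s_0/2,s_0]$ in the bound $\CN_{s_0/2}(1)\le4\Lambda$.

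\begin{definition}
A quantity is \textbf{negligible} if it is $O(L^{-K}\Lambda)$ for every fixed $K$, uniformly in $s_0,x,t,r$ and the numbers $p_{ij},w_{ij}$.
\end{definition}

A point that takes part in a cancellation could usually have been placed in very many other columns, because each cell has weight at most $\delta$. We will see that few rows can compete for one such column. These columns are then too numerous for many of them to influence $\rho$. The next lemma makes this precise.

\begin{lemma}\label{lem:inert}
$\CQ(\zeta)$, $\CQ(\zeta')$ and $\CQ(\phi')$ are negligible.
\end{lemma}

A column with so little influence behaves almost as if it were unconditioned. Let $N_j$ be the number of points in the pivotal cells of column $j$. Let $u_j$ be the weight of those pivotal cells of column $j$ that lie in free rows.

\begin{lemma}\label{lem:typical}
For every fixed $K\ge1$, we have $\CQ(u\ge2K\ln L)=O(L^{-K}\Lambda)$, and $\CQ(N\le K\ln L)$ is negligible.
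\end{lemma}

So the pivotal cells of a cancelling column have large weight, and very little of it lies in free rows. But a fraction $\tau$ of it ought to lie there. This leads to the key estimate.

\begin{lemma}\label{lem:key}
$\CQ(1)$ is negligible.
\end{lemma}

We first derive Theorem \ref{thm:asym} from these lemmas, and then prove them in order.

\section{Proof of Theorem \ref{thm:asym}}

We have
\[
-x\,\partial_xH=\E[|\rho|h(\rho);\rho>-\infty]=\E\sum_{y\text{ used}}a_yh(\rho).
\]
Add a point of cost $a$ to a cell $(i,j)$ of an ordinary row. It is used exactly when the row $X+\beta\pm w_{ij}\e_j$ gives a determinant of degree less than $\rho_{ij}-a$, and then $\rho=\rho_{ij}-a$. Apply the Mecke formula, substitute $\sigma=\rho_{ij}-a$, and use \eqref{eq:c}. This gives
\[
-x\,\partial_xH=\E\sum_{(i,j)\text{ pivotal}}p_{ij}\phi_ic_{ij}s_{ij}=\int_0^\infty\CQ_s(1)\,ds ,
\]
where $\CQ_s$ is defined for $s>1$ by the same formula.

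By \eqref{eq:c}, $\CQ_s(1)\le n^2e^{-s}$. So the ranges $s\le n^{-6}$ and $s\ge6L$ contribute $O(n^{-4})$. On $[n^{-6},1]$, Lemma \ref{lem:key} gives $\CQ_s(1)=O(L^{-4}(I+n^{-3})/s)$. On $[1,6L]$ we use $\CQ_s(1)\le\CQ_1(1)$. Altogether, for large $n$,
\begin{equation}\label{eq:diff}
-x\,\partial_xH\le L^{-2}\,(-t\,\partial_tH+n^{-3}).
\end{equation}

Follow the curve $x=e^v$, $t=\exp(\tau-(v+6L)/L^2)$, for $-6L\le v\le5L$. By \eqref{eq:diff}, $dH/dv\ge-L^{-2}n^{-3}$ along it. Hence
\[
H(n^{-6},e^\tau)\le H(n^5,e^{\tau-11/L})+O(n^{-3}).
\]
The expected number of points is at most $n^2$. At $x=n^{-6}$, therefore,
\[
\P(\rho<0)-H\le\E\sum_{y:a_y>0}\frac{x}{x+a_y}=O(n^{-4}L).
\]
At $x=n^5$,
\[
H\le\P(\rho=-\infty)+x^{-1}\E\sum_ya_y\le\P(\rho=-\infty)+n^{-3}.
\]
These bounds are uniform in $w$, and $e^{\tau-11/L}\ge1+\delta$. Lemma \ref{lem:reduce} now gives the theorem. \qed

\section{Proof of Lemma \ref{lem:poisson}}

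Call a point at $j$ \emph{forbidden} if $g\e_j\notin V$, and let $\mu_j'$ be the mean number of other points at $j$. By \eqref{eq:gauss}, $X\in v+V$ exactly when there are no forbidden points and the terms $\pm w_j\e_j$ sum to $v$ modulo $V$.

The classes $v_j$ of $w_j\e_j$ modulo $V$ generate a free abelian group of finite rank, whose dual is a torus. If the class of $v$ is outside this group, then $\P(X\in v+V)=0$. Otherwise
\begin{equation}\label{eq:fourier}
\P(X\in v+V)=e^{-\sum(\mu_j-\mu'_j)}\int\cos\langle\theta,v\rangle\,e^{-\psi(\theta)}d\theta,\qquad
\psi=\sum_j\mu'_j(1-\cos\langle\theta,v_j\rangle).
\end{equation}
Let $\E_\psi$ denote the average with density proportional to $e^{-\psi}$. Then $\mu_jc_j=\mu'_j\E_\psi\cos\langle\theta,v_j\rangle$.

(a) The first claim is clear from \eqref{eq:fourier}. The second follows by applying the Mecke formula $k$ times.

(b) Let $d=\sum\mu_j(1-c_j)$, and suppose $d<1/12$. Let $S$ be the set of $j$ with $\e_j\notin V$, $\mu_j>0$ and $c_j\ge3/4$. The other positions with $\e_j\notin V$ have total mean at most $4d$. So it suffices to show that $S$ is empty.

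Suppose not, and let $\chi$ be the part of $\psi$ that comes from $S$. Since $0\le\psi-\chi\le8d$, we have $\E_\chi F\le2\E_\psi F$ for $F\ge0$. Thus $\E_\chi\chi\le2d$, and $\E_\chi\cos\langle\theta,v_j\rangle\ge1/2$ for $j\in S$. Choose a direction on the torus along which each $\langle\theta,v_j\rangle$, $j\in S$, has a nonzero derivative $b_j$. The second derivative of $e^{-\chi}$ in this direction integrates to zero. Together with Cauchy--Schwarz, this gives
\[
\frac12\sum_S\mu'_jb_j^2\le\E_\chi\chi''=\E_\chi\Big(\sum_S\mu'_jb_j\sin\langle\theta,v_j\rangle\Big)^2\le2\,\E_\chi\chi\cdot\sum_S\mu'_jb_j^2 .
\]
Hence $d\ge1/8$, a contradiction.

If all means are multiplied by $t$, then $d$ becomes $-t\,\partial_t\ln\phi$. Integrating the first claim over $0<t<1$ gives the second.

(c) This is a form of Chang's lemma \cite{Ch}. Take $T$ such vectors that are independent modulo $V$. The angles $\langle\theta,v_j\rangle$ are then independent and uniform under $d\theta$, and the density of $\E_\psi$ is at most $1/\phi$. By Jensen's inequality,
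\[
e^{\gamma^2T}\le\E_\psi\exp\Big(\gamma\sum\cos\langle\theta,v_j\rangle\Big)\le\phi^{-1}e^{\gamma^2T/2}.
\]

(d) We use Ginibre's duplication trick \cite{Gi}; see \cite{RS} for related inequalities on lattices. Let $X_1,X_2$ be independent copies of $X$. Condition on the vectors contributed by their points, each up to sign, without recording which copy they belong to. Then $X_1+X_2$ and $X_1-X_2$ are independent and have the same finitely supported law. For a coset $C$ of $V'$ in $v+V$, let $m(C)$ be its mass under this law.

The event $\{X_1\in v+V',\,X_2\in V\}$ has conditional probability $\sum_Cm(C)m(2v-C)$. The event $\{X_1\in v+V,\,X_2\in V'\}$ has conditional probability $\sum_Cm(C)^2$, which is at least as large. Taking expectations proves (d). \qed

\section{Proof of Lemma \ref{lem:reduce}}

Here $p_{ij}$ and $\delta$ have their original meaning.

We start with a Bernoulli decomposition, as in \cite{AGKW,Po}. If $0<q\le1/2$ and a law has no atom heavier than $1-q$, then it is a mixture of two-point laws in which both points have mass at least $q$. Indeed, if some atom is heavier than $1/2$, pair it with a sample from the rest of the law. Otherwise, identify $\C$ with $[0,1]$ by a Borel bijection and pair the quantiles $U$ and $U+1/2$, with $U$ uniform on $(0,1/2)$.

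After conditioning, we may therefore assume that $a_{ij}$ is a constant plus $w_{ij}\neq0$ times a Bernoulli variable of mean $q_{ij}\in[(1+\ep)p_{ij},1/2]$. When $p_{ij}=0$, we condition on the entry and take $q_{ij}=0$.

Given all rows but one, the event $\rank<r$ is certain, or impossible, or says that the remaining row lies in a subspace $V\subset\C^n$. So its probability cannot decrease if we replace a row by one that is at least as likely to lie in every subspace. We do this twice to every row.

First, since $(1+\ep)(1-2\delta)\ge e^{25\tau}$,
\[
|1-q_{ij}+q_{ij}e^{\mathrm i\theta}|\le e^{-q_{ij}(1-q_{ij})(1-\cos\theta)}\le\exp\big(-e^{25\tau}p_{ij}(1-\cos\theta)\big).
\]
By Fourier inversion and \eqref{eq:fourier}, we may replace row $i$ by the Poisson vector with $g=0$ and means $e^{25\tau}p_{ij}$.

Second, let $\phi(t)$ be the probability that this vector lies in $V$ when the means are $tp_{ij}$. Let $\lambda$ be as in Lemma \ref{lem:poisson} at $t=e^\tau$, and put $m=\min(1,\lambda)$. Part (a) of that lemma gives $\phi(e^\tau)-e^{-\lambda}\le m\phi(e^\tau)$. Integrating part (b),
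\[
\phi(e^{25\tau})\le e^{-2\tau m}\phi(e^\tau)\le(1-\tau m)\phi(e^\tau)\le(1-\tau)\phi(e^\tau)+\tau e^{-\lambda}.
\]
The right side is the probability of lying in $V$ for a row with means $e^\tau p_{ij}$ that has $g=1$ with probability $\tau$ and $g=0$ otherwise.

The matrix we have reached is the $n\times n$ block of $M$, at $t=e^\tau$, with all negative powers of $z$ deleted. If its rank is less than $r$, then after bordering its rank is less than $r+2(n-r)$, which is the size of $M$. So $\det M$ has no constant term, and $\rho<0$. This proves the first claim.

Now suppose the occupied cells contain a matching of size $r$. By substituting elements of $\F$ for the Gaussians, we can turn $M$ into a permutation matrix. So $\det M$ is a nonzero polynomial in the Gaussians, and $\rho>-\infty$. For $t\ge1+\delta$, each cell is occupied with probability $1-e^{-tp_{ij}}\ge p_{ij}$. This proves the second claim. \qed

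\section{Proof of Lemma \ref{lem:inert}}

All arguments in this section remain valid with rows and columns exchanged. Fix $K\ge1$ and put
\[
\gamma=L^{-K},\qquad s_1=\gamma s_0 .
\]
It suffices to show that $\CQ(\zeta)$ and $\CQ(\phi')$ are $O(\gamma\Lambda)$.

\subsection{The structure of the used points}
Suppose $\rho_{ij}>-\infty$. Then $\e_j$ and the rows of $M$ other than row $i$ form a basis. Expand a vector $v$ in this basis, and let $\pi_{ij}(v)$ be the vector of coefficients of the rows, with a zero in position $i$. For a column $l$, let
\[
\kappa_{ij}(l)=\sum_kp_{kl}\,\one\big[\deg\pi_{ij}(\e_l)_k>s_0/2\big].
\]
Neither $\pi_{ij}$ nor $\kappa_{ij}$ depends on row $i$, and $\pi_{ij}(\e_j)=0$.

If $\rho$ is finite, let $B=M^{-1}$, with rows $B_j$. Then $\deg B_{ji}=\rho_{ij}-\rho$, and
\begin{equation}\label{eq:pi}
\pi_{ij}(v)=vB-\frac{(vB)_i}{B_{ji}}B_j .
\end{equation}
A used point in $(i,j)$ \textbf{claims} the column $l$ if $\deg B_{li}>s_0/2$ and $\kappa_{ij}(l)\le\sqrt\delta$.

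\begin{lemma}\label{lem:used}
Suppose $\rho$ is finite.
\begin{enumerate}
\item[(i)] The numbers $\deg B_j$, for columns $j$ containing a used point, are distinct.
\item[(ii)] If $(i,j)$ contains a used point, then $\kappa_{ij}(l)\le\lambda'_l(\rho+s_0/2)$ for all $l$.
\item[(iii)] For each $l$, the sum of $p_{il}$ over the rows $i$ whose used point claims $l$ is at most $3\sqrt\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y,y'$ be two used points, in cells $(i,j),(i',j')$ and with costs $a,a'$. They lie in different rows and columns. The leading term of $\det M$ contains $\xi_y\xi_{y'}$. Differentiating $\det M$ in these variables gives
\begin{equation}\label{eq:two}
\deg B_{ji}=a,\qquad\deg B_{j'i'}=a',\qquad\deg(B_{ji}B_{j'i'}-B_{ji'}B_{j'i})=a+a'.
\end{equation}

(i) Suppose $\deg B_j=\deg B_{j'}=\alpha$. Then the leading terms of the cofactor vectors $(\det M)B_j$ and $(\det M)B_{j'}$ come from the same set $S$ in \eqref{eq:exp}. This set avoids columns $j$ and $j'$, so it contains neither $y$ nor $y'$. The coefficient of $\xi_{y'}$ in $(\det M)B_j$ is $z^{-a'}(\det M)P$, where
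\[
P=B_{j'i'}B_j-B_{ji'}B_{j'} .
\]
Hence $\deg P<\alpha+a'$, which also forces $\deg B_{ji'}\le a'$. In the same way, $P'=B_{ji}B_{j'}-B_{j'i}B_j$ has degree less than $\alpha+a$. Therefore
\[
(B_{ji}B_{j'i'}-B_{ji'}B_{j'i})B_j=B_{ji}P+B_{ji'}P'
\]
has degree less than $\alpha+a+a'$. This contradicts \eqref{eq:two}.

(ii) For $k\ne i$, the coefficient of $\xi_y$ in the $(k,l)$ cofactor is $z^{-a}$ times the same cofactor of the matrix with row $i$ replaced by $\e_j$. Its degree is $-a+\rho_{ij}+\deg\pi_{ij}(\e_l)_k$. Terms of \eqref{eq:exp} do not cancel, so $\rho_{kl}\ge\rho+\deg\pi_{ij}(\e_l)_k$.

(iii) Suppose $y$ and $y'$ both claim $l$. By \eqref{eq:pi},
\[
\pi_{ij}(\e_l)_{i'}=B_{li'}\Big(1-\frac{B_{li}B_{ji'}}{B_{li'}B_{ji}}\Big),\qquad
\pi_{i'j'}(\e_l)_{i}=B_{li}\Big(1-\frac{B_{li'}B_{j'i}}{B_{li}B_{j'i'}}\Big).
\]
If both had degree at most $s_0/2$, both fractions would equal $1$ up to terms of negative degree. So would their product $B_{ji'}B_{j'i}/(B_{ji}B_{j'i'})$, contradicting \eqref{eq:two}. Thus $p_{i'l}$ is counted in $\kappa_{ij}(l)$, or $p_{il}$ is counted in $\kappa_{i'j'}(l)$. Summing over pairs, the total $b$ in question satisfies $b^2\le\delta b+2\sqrt\delta\,b$.
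\end{proof}

\subsection{From cancellations to used points}
Fix the state of row $i$ and a deep cell $(i,j)$ with $c_{ij}>0$. Complete the matrix as follows. Sample $X$ conditioned on $X+w_{ij}\e_j\in V$. Then add a point $y$ in $(i,j)$ with sign $+$ and with cost uniform on $[s_{ij}-2s_1,s_{ij}-s_1]$. Write $\P_{ij}$ and $\E_{ij}$ for this law. Under it, $y$ is used and
\begin{equation}\label{eq:level}
\sigma+s_1\le\rho\le\sigma+2s_1 .
\end{equation}

Let $F(y)\ge0$ be a function of the configuration and one of its points, not involving $\sigma$. Then
\begin{equation}\label{eq:transfer}
\CN\big(c_{ij}\,\E_{ij}F(y)\big)\le2\,\E\Big[h(\rho)\sum_{y\text{ used}}F(y)\Big].
\end{equation}
To see this, insert \eqref{eq:c} on the left. The cost $a$ then carries the density $e^{-s_{ij}}/s_1\le e^{-a}/s_1$. Given the configuration, \eqref{eq:level} confines $\sigma$ to an interval of probability at most $s_1h(\rho)$. The Mecke formula now gives \eqref{eq:transfer}, with the factor $2$ accounting for the sign.

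\subsection{Most columns can be claimed}
Let $\Sigma_i$ be the set of $j$ such that $(i,j)$ is deep and $c_{ij}\ge\gamma$. For $l\in\Sigma_i$, put
\[
J_{il}=\{j\in\Sigma_i:\kappa_{ij}(l)\le\sqrt\delta\}.
\]
Set $m=\lceil500L/\gamma^2\rceil$ and $\eta=\gamma^3/(800(m+1)^4)$. Both $m$ and $1/\eta$ are $L^{O(1)}$. Call $(i,l)$ \textbf{good} if $l\in\Sigma_i$ and $\sum_{j\in J_{il}}p_{ij}\ge\eta$. This depends only on the state of row $i$.

\begin{lemma}\label{lem:good}
$\CQ(\text{not good})=O(\gamma\Lambda)$.
\end{lemma}

\begin{proof}
By \eqref{eq:mecke} and \eqref{eq:B1}, cells with $c_{ij}<\gamma$ contribute at most $2\gamma\Lambda$. Given the state of row $i$, let $\mathcal B$ be the set of $l\in\Sigma_i$ that are not good, and let $b_i=\sum_{l\in\mathcal B}p_{il}$.

Pivotal cells satisfy $c_{ij}\le\min(1,\lambda_i)$ by Lemma \ref{lem:poisson}(a), since the extra point needs another point to cancel it. So states with $b_i<\gamma$ contribute at most $12\gamma I$, by \eqref{eq:B2}. States with $\phi_i<n^{-6}$ contribute at most $n^{-4}$. Call the other states \emph{crowded}. We show that $\E\sum_{i\text{ crowded}}\phi_ib_i$ is negligible.

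The plan is to show that a used point in $\mathcal B$ can often be represented by a sparse random set of columns, while by Lemma \ref{lem:used}(i) such a set can represent only a few used points. The random set plays a role similar to pinning in \cite{CEGHR}.

\emph{Step 1: a subspace for each column.} Fix a crowded state. For $j\in\mathcal B$, let $d_j(v)=\deg\pi_{ij}(v)$. Choose $t_j\in[-\infty,\infty)$ with
\[
\P_{ij}(d_j(X)>t_j)\le\eta\le\P_{ij}(d_j(X)\ge t_j),
\]
and let $V_j=\{v\in V:d_j(v)\le t_j\}$. Adding a multiple of $\e_j$ does not change $d_j$. So Lemma \ref{lem:poisson}(d) gives $\P(X\in V\setminus V_j)\le\eta\phi_i$.

Let $e(j,l)\phi_i$ be the probability that $X$, with an extra point at $l$, lies in $V\setminus V_j$. Then $e(j,j)\le\eta$. Let $N$ count the points of $X$ in $\mathcal B$. By the Mecke formula, Cauchy--Schwarz and Lemma \ref{lem:poisson}(a),
\[
\sum_{l\in\mathcal B}\frac{p_{il}}{b_i}\,e(j,l)=\frac{\E[N;X\in V\setminus V_j]}{b_i\phi_i}\le\frac{\sqrt{(b_i^2+b_i)\eta}}{b_i}\le\sqrt{\frac{2\eta}\gamma}=\frac{\gamma}{20(m+1)^2}.
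\]

\emph{Step 2: a random column is spanned by a sample.} Choose $j_0,\dots,j_m$ independently from $\mathcal B$, with probabilities $p_{ij}/b_i$. With probability at least $0.9$,
\begin{equation}\label{eq:tuple}
\sum_{0\le k,k'\le m}e(j_k,j_{k'})\le\gamma/2 .
\end{equation}
Let $V^*=\bigcap_kV_{j_k}$. If \eqref{eq:tuple} holds, then for each $k$ the vector $X$ with an extra point at $j_k$ lies in $V^*$ with probability at least $\gamma\phi_i/2$. By \eqref{eq:gauss} and symmetry, so does $X+w_{ij_k}\e_{j_k}$. Lemma \ref{lem:poisson}(a) gives $\gamma n^{-6}/2\le\P(X\in V^*)\le\phi_i$. By Lemma \ref{lem:poisson}(c), the $\e_{j_k}$ span at most $50L/\gamma^2\le m/10$ dimensions modulo $V^*$.

By exchangeability, the probability that \eqref{eq:tuple} holds but $\e_{j_0}$ is outside the span of the others modulo $V^*$ is at most $0.1$. Since no $j_k$ is good, the probability that $j_0\in J_{ij_k}$ for some $k\ge1$ is at most $m\eta/\gamma\le0.1$. So with probability at least $0.7$,
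\begin{equation}\label{eq:span}
\e_{j_0}\in V_{j_0}+\spn_\C\{\e_{j_k}:k\ge1,\ \kappa_{ij_0}(j_k)>\sqrt\delta\}.
\end{equation}
Let $q(j)$ be the probability of \eqref{eq:span} given $j_0=j$.

\emph{Step 3: counting.} In any configuration with $\rho$ finite, form a random set $Z$ as follows. Each column $l$ with $\lambda'_l(\rho+s_0/2)>\sqrt\delta$ is included independently with probability $2m\delta/\gamma$. Say that a used point $y$ in column $j$ is \emph{captured} if $\deg vB=\deg B_j$ for some $v\in\spn_\C\{\e_l:l\in Z\}$. Let $F(y)$ be the probability of this.

Nonzero vectors of distinct degrees are linearly independent over $\C$. By Lemma \ref{lem:used}(i), at most $|Z|$ points are captured. So by \eqref{eq:B3},
\begin{equation}\label{eq:Z}
\E\Big[h(\rho)\sum_{y\text{ used}}F(y)\Big]\le\frac{2m\delta}{\gamma}\cdot\frac{24\Lambda}{\sqrt\delta},
\end{equation}
which is negligible.

Now take a configuration drawn from $\P_{ij}$, where $j\in\mathcal B$, and suppose that $d_j(X)\ge t_j$. Consider a sample from $\mathcal B$ as in Step 2 whose size is Poisson with mean $2m$. It has size at least $m$ with probability at least $1/2$. It contains the columns independently, each with probability at most $2m\delta/\gamma$. By Lemma \ref{lem:used}(ii), every $l$ with $\kappa_{ij}(l)>\sqrt\delta$ is eligible for $Z$. Hence, with probability at least $q(j)/2$, there is $v\in\spn_\C\{\e_l:l\in Z\}$ such that $v'=\e_j-v$ lies in $V_j$.

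We check that $y$ is then captured. Apply \eqref{eq:pi} to the actual row $M_i$, for which $M_iB=\e_i$. Together with \eqref{eq:gauss}, this gives
\[
d_j(v')\le t_j\le d_j(X)\le d_j(M_i)\le\deg B_j-a_y<\deg B_j .
\]
Also $\deg((v'B)_i/B_{ji})\le\sigma-\rho_{ij}<0$, because $v'\in V$. By \eqref{eq:pi} again, $\deg v'B<\deg B_j$. So $\deg vB=\deg B_j$.

It follows that $\E_{ij}F(y)\ge\eta q(j)/2$. Therefore $\sum_{j\in\mathcal B}p_{ij}c_{ij}\E_{ij}F(y)\ge0.35\gamma\eta b_i$ in every crowded state. Now \eqref{eq:transfer} and \eqref{eq:Z} finish the proof.
\end{proof}

The next lemma is how we use good cells.

\begin{lemma}\label{lem:claim}
Let $f_l\ge0$ be functions of the configuration, not involving $\sigma$, with $\E[h(\rho)\sum_lf_l]\le L^{O(1)}\Lambda$. Put $\bar f_{il}=\sum_{j\in J_{il}}p_{ij}\E_{ij}f_l$ for good cells $(i,l)$, and $\bar f_{il}=0$ for other cells. Then $\CN(\bar f)$ is negligible.
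\end{lemma}

\begin{proof}
For a used point $y$ in row $i$, let $F(y)$ be the sum of $p_{il}f_l$ over the columns $l$ that $y$ claims. If $l\in\Sigma_i$ and $j\in J_{il}$, then under $\P_{ij}$ the added point claims $l$, by \eqref{eq:level}. So the left side of \eqref{eq:transfer} is at least $\gamma\CN(\bar f)$. By Lemma \ref{lem:used}(iii), the right side is at most $6\sqrt\delta\,L^{O(1)}\Lambda$.
\end{proof}

\subsection{The bound on $\CQ(\zeta)$}
Let $g_l(\sigma)=1-\exp(-\lambda'_l(\sigma))$, which is nonincreasing in $\sigma$. By \eqref{eq:B3}, Lemma \ref{lem:claim} applies to $f_l=g_l(\rho+s_1)$.

Fix the state of row $i$, a good cell $(i,l)$, and $j\in J_{il}$. Select each row $k\ne i$ independently with probability $1-e^{-p_{kl}}$. Let $U$ be the space of vectors which, used as row $i$, give $\rho_{kl}\le\sigma+3s_1$ for all selected $k$. By \eqref{eq:gauss}, under $\P_{ij}$ row $i$ lies in $U$ only if $\beta\in U$ and $X+w_{ij}\e_j\in U\cap V$. Lemma \ref{lem:poisson}(d) therefore gives
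\[
\P_{ij}(M_i\in U)\le\P(M_i\in U\mid\rho\le\sigma).
\]
Average over the selection, and recall that the omitted cell $(i,l)$ has weight at most $\delta$. By \eqref{eq:level}, we obtain
\[
\E_{ij}f_l\ge\E_{ij}\,g_l(\sigma+3s_1)\ge\E[g_l(\sigma+3s_1)\mid\rho\le\sigma]-\delta .
\]
Lemmas \ref{lem:good} and \ref{lem:claim} now show that $\CN(c_{il}\,g_l(\sigma+3s_1))=O(\gamma\Lambda)$.

It remains to remove the shift. The Lebesgue integral of $g_l(\sigma)-g_l(\sigma+3s_1)$ over $\sigma$ is at most $3s_1$. So by \eqref{eq:B4},
\[
\CN\big(g_l(\sigma)-g_l(\sigma+3s_1)\big)\le24\gamma\Lambda .
\]
Hence $\CQ(\zeta)=\CN(c_{il}\,g_l(\sigma))=O(\gamma\Lambda)$. As $K$ was arbitrary, $\CQ(\zeta)$ is negligible. The transposed argument shows that $\CQ(\zeta')$ is negligible.

\subsection{The bound on $\CQ(\phi')$}
If $-\infty<\rho\le-s_1$, let $f_l$ be the probability that resampling the points of column $l$ lowers $\rho$ by at least $s_1$. Otherwise let $f_l=0$. If $f_l>0$ and $\sigma\in[\rho-s_1,\rho)$, then $f_l\le\phi'_l$ and $h(\rho)\le4h(\sigma)$. So by \eqref{eq:B2},
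\[
\E\Big[h(\rho)\sum_lf_l\Big]\le\frac4{s_1}\E\sum_l\phi'_l(1-\phi'_l)\le\frac{48I}{s_1},
\]
and Lemma \ref{lem:claim} applies.

Let $q_{il}$ be the probability that, after column $l$ is resampled, we have $\phi_i>0$ and $\lambda_i\le\gamma\eta/4$. It depends on the points of neither row $i$ nor column $l$.

Let $(i,l)$ be good, and fix an outcome of the resampling outside row $i$ with these two properties. Let $C$ be the resulting set of pivotal positions in row $i$. The set $J_{il}\setminus C$ has weight at least $3\eta/4$. For $j$ in this set, Lemma \ref{lem:poisson}(a) shows that under $\P_{ij}$ row $i$ has a point in $C$ with probability at most $\eta/4$. The resampling puts a new point in $(i,l)$ with probability at most $\delta$. If neither happens, the new determinant has degree at most $\sigma$.

By \eqref{eq:level}, under $\P_{ij}$ we have $\sigma\le\rho-s_1$ and $\rho\le-s_1$. It follows that $\bar f_{il}\ge\eta q_{il}/2$. So Lemmas \ref{lem:good} and \ref{lem:claim} give $\CQ(q)=O(\gamma\Lambda)$.

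Finally, fix the state of column $l$, and suppose $\phi'_l>0$ and $\zeta'_{il}\le\gamma\eta/16$. Markov's inequality gives $\P(\lambda_i\le\gamma\eta/4\mid\rho\le\sigma)\ge1/2$, so $\phi'_l\le2q_{il}$. In every case, then,
\[
\phi'_l\le2q_{il}+\frac{16\,\zeta'_{il}}{\gamma\eta}.
\]
Hence $\CQ(\phi')=O(\gamma\Lambda)$. This proves Lemma \ref{lem:inert}. \qed

\section{Proof of Lemma \ref{lem:typical}}

We prove both statements together. Let $\mathcal R$ be either the set of all rows or the set of free rows. Consider the pivotal cells of column $j$ in the rows of $\mathcal R$. Let $\tilde u_j$ be their weight and $\tilde N_j$ the number of points in them. We claim that, for fixed $K$ and $D=2K\ln L$,
\begin{equation}\label{eq:typ}
\CQ(\tilde u\ge D,\ \tilde N\le D/10)=O(e^{-D/2}\Lambda).
\end{equation}

This implies the lemma. If $\mathcal R$ is the set of free rows, then $\tilde N=0$ whenever $\rho\le\sigma$, and we get the first statement. If $\mathcal R$ is the set of all rows, then $\tilde u=\lambda'$. In this case $\CQ(\lambda'<D)\le e^D\CQ(\phi')$ is negligible. So $\CQ(N\le D/10)=O(L^{-K}\Lambda)$ for every fixed $K$, which gives the second statement.

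To prove \eqref{eq:typ}, fix a cell $(i,j)$, and condition on everything except the points of row $i$ and column $j$. Assume the cell is deep. Let $X$ and $Y$ be the sets of points of row $i$ and of column $j$ outside the cell. Then $\phi_i,\lambda_i,\zeta_{ij}$ are functions of $Y$, and $\phi'_j,\lambda'_j,\zeta'_{ij},\tilde u_j$ are functions of $X$.

Let $n_0=\P(\rho\le\sigma)$. Let $Q(f)$ be the expectation of $f\one_{\rho\le\sigma}$ after an extra point is added in $(i,j)$. When we multiply by $p_{ij}$, sum over deep cells and take expectations, $n_0$ becomes $\CN(1)$ and $Q$ becomes $\CQ$.

\emph{Step 1: $X$ and $Y$ are almost unconditioned.} For each $Y$,
\[
n_0=\E\phi'_j\ge\E[e^{-\lambda'_j};\phi'_j>0]\ge\E[e^{-\lambda'_j};\rho\le\sigma\mid Y]=\phi_i(1-\zeta_{ij}).
\]
Since $c_{ij}\le1$, every event $\mathcal E$ satisfies
\begin{equation}\label{eq:uncond}
Q(Y\in\mathcal E)\le2n_0\P(Y\in\mathcal E)+2Q(\zeta).
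\end{equation}
The same holds with $X$ and $\zeta'$ in place of $Y$ and $\zeta$.

\emph{Step 2: the pivotal rows hardly depend on $X$.} Let $U(X)$ be the set of $k\in\mathcal R\setminus\{i\}$ for which $(k,j)$ is pivotal. Let $X^*$ be an independent copy of $X$. Let $\Delta$ be the weight in column $j$ of the rows in $U(X^*)\setminus U(X)$. If $\phi'_j(X)>0$, then
\begin{equation}\label{eq:Delta}
\E[\min(1,\Delta)\mid X]\le24\,\zeta'_{ij}(X).
\end{equation}
To see this, sample column $j$ given $X$ and $\rho\le\sigma$. Then replace the points of row $i$ by fresh ones, whose part outside the cell is $X^*$. The event $\rho\le\sigma$ survives with probability at least $\E[e^{-\lambda_i}\mid X,\rho\le\sigma]=1-\zeta'_{ij}$. On the other hand, the conditioning did not affect the points of column $j$ in the rows of $U(X^*)\setminus U(X)$. Apply Lemma \ref{lem:poisson}(a) and (b) to these points alone. Given $X^*$, the event survives with probability at most $1-\min(1,\Delta)/24$. This proves \eqref{eq:Delta}.

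\emph{Step 3: conclusion.} If $\P(\tilde u_j\ge D)\le e^{-D}$, then Step 1 gives
\[
Q(\tilde u\ge D)\le2e^{-D}n_0+2Q(\zeta').
\]
Otherwise, condition $X^*$ on $\tilde u_j(X^*)\ge D$. Under $Q$, given $X$, the points of $Y$ in $U(X^*)\setminus U(X)$ are again unconditioned. If there are none and $\tilde N_j\le D/10$, then $Y$ has at most $D/10$ points in $U(X^*)$. This set has weight at least $D-\delta$, so the last event has unconditional probability $O(e^{-D/2})$. By \eqref{eq:uncond} and \eqref{eq:Delta},
\[
Q(\tilde N\le D/10)\le O(e^{-D/2})n_0+2Q(\zeta)+24e^DQ(\zeta').
\]
Sum over the cells and take expectations. Then \eqref{eq:typ} follows from \eqref{eq:B1} and Lemma \ref{lem:inert}. \qed

\section{Proof of Lemma \ref{lem:key}}

Fix $K\ge1$, and put
\[
\gamma=L^{-K},\qquad D=6K\ln L,\qquad m=\max(\gamma/s_0,\ 80D/\tau).
\]
We show that $\CQ(1)=O(\gamma\Lambda)$. Let $N^*_j$ be the number of deep points in column $j$. For $f=(f_j)$ put $\CM(f)=\E[\one_{\rho\le\sigma}\sum_jf_j]$, so that $\CQ(f)=\CM(N^*f)$.

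\subsection{Columns with $N^*<m$}
Suppose first that $m=\gamma/s_0$. By Lemma \ref{lem:poisson}(a) and \eqref{eq:B2},
\[
\CQ(N^*<m)\le m\,\CM(N^*\ge1)\le12mI\le12\gamma\Lambda .
\]

Otherwise $m=O(\ln L)$. Let $s_1=\gamma s_0$. By \eqref{eq:B4}, points with depth in $[s_0,s_0+s_1]$ contribute at most $8\gamma\Lambda$. For the remaining points, replace $\sigma$ by $\sigma+s_0$. This increases $h(\sigma)$, preserves $\rho\le\sigma$, and leaves a depth of at least $s_1$. At the new level the column has at most $N^*$ points in pivotal cells. So these points contribute at most $\CQ_{s_1}(N\le m)$. By Lemma \ref{lem:typical}, this is $O(\gamma^2(I+n^{-3})/s_1)=O(\gamma\Lambda)$.

\subsection{Columns with $N^*\ge m$}
Let $\CD$ be the event $N^*_j\ge m$. We will show that
\begin{equation}\label{eq:D}
m\,\CM(\CD)=O(\gamma^3\Lambda).
\end{equation}

This suffices. If $\rho\le\sigma$, every deep point of column $j$ has cost at least $s_0$. The depths do not depend on that column, so given the positions of its points this has probability at most $e^{-s_0N^*_j}$. Hence $\CQ(N^*>6L/s_0)\le n^{-4}$, and
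\[
\CQ(\CD)\le\frac{6L}{s_0}\CM(\CD)+n^{-4}\le\frac{6L}{\gamma}\,m\,\CM(\CD)+n^{-4}=O(\gamma\Lambda).
\]

Let $S_j$ be the set of rows $i$ such that $(i,j)$ is deep and $c'_{ij}\ge\gamma^3$. These rows are all ordinary. Put $b_j=\sum_{i\in S_j}p_{ij}$, and let
\[
\CD'=\CD\cap\{u_j\le D,\ b_j\ge m/20\}.
\]

\textbf{Claim 1:} $m\,\CM(\CD\setminus\CD')=O(\gamma^3\Lambda)$.

\begin{proof}
The part with $u_j>D$ contributes at most $\CQ(u>D)=O(\gamma^3\Lambda)$, by Lemma \ref{lem:typical}. The part with at least $m/2$ deep points outside $S_j$ contributes at most $2\CQ(c'<\gamma^3)\le4\gamma^3\Lambda$.

In the remaining part, $b_j<m/20$ and column $j$ has at least $k=\lceil m/2\rceil$ points in $S_j$. Given the state of the column and $\rho\le\sigma$, this has probability at most $b_j^k/k!$, by Lemma \ref{lem:poisson}(a). Now
\[
m\,b_j^k/k!\le2e\,b_j(e/10)^{k-1}\le\gamma^3b_j ,
\]
and $\CM(b)\le\CN(1)\le2\Lambda$.
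\end{proof}

To \emph{free} an ordinary row, declare it free and set the costs of its points to zero. Let $T_i$ be the event that row $i$ has a point in a pivotal cell. Call $i\in S_j$ \textbf{movable} if $T_i$ fails and freeing row $i$ increases $u_j$ by at most $1$.

If $\rho\le\sigma$ and $T_i$ fails, then freeing row $i$ preserves $\rho\le\sigma$, because all its points lie at positions $l$ with $\e_l\in V$. Also, by \eqref{eq:gauss}, freeing a row never lowers the degree of a cofactor.

\textbf{Claim 2:} $\CN(i\in S_j,\ i\text{ not movable})$ is negligible.

\begin{proof}
Given the state of row $i$ and $\rho\le\sigma$, the event $T_i$ has probability at most $\lambda_i$. So for any $\eta=L^{-K'}$ with $K'>0$ fixed,
\[
\CN(i\in S_j,\ T_i)\le2\eta\Lambda+\CN(c'\ge\gamma^3,\ \lambda>\eta)\le2\eta\Lambda+\frac{2\,\CQ(\zeta')}{\gamma^3\eta}.
\]
Thus $\CN(i\in S_j,\ T_i)$ is negligible.

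Now fix the state of column $j$, and suppose that freeing row $i$ increases $u_j$ by more than $1$. Then some cells of column $j$ in other free rows, of total weight at least $1/2$, change from non-pivotal to pivotal. Conditioning on $\rho\le\sigma$ does not affect their points, so one of them is occupied with probability at least $1/3$. In that case freeing row $i$ makes $\rho>\sigma$, by \eqref{eq:gauss}, and so $T_i$ must hold. These states therefore contribute at most $3\CN(i\in S_j,\ T_i)$.
\end{proof}

Freeing a movable row $i$ takes a configuration in $\CD'$ with $\rho\le\sigma$ to a configuration in $\CD$ with $\rho\le\sigma$ and $u_j\le D+1$. In the image, $(i,j)$ is a pivotal cell of a free row, so $p_{ij}$ is counted in $u_j$. The operation carries the law given that row $i$ is ordinary to the law given that it is free. Multiplying by $p_{ij}$ and summing over $i$, we get
\[
\frac{\tau}{1-\tau}\,\CM\Big(\one_{\CD'}\sum_{i\text{ movable}}p_{ij}\Big)\le\CM\big(\one_{\CD}\one_{u\le D+1}\,u\big)\le(D+1)\CM(\CD).
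\]
By the two claims, the left side is at least $(\tau m/20)\CM(\CD)-O(\gamma^3\Lambda)$. Since $D+1\le\tau m/40$, this proves \eqref{eq:D} and the lemma. \qed

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:W} and Corollary \ref{cor:reg}}\label{sec:end}

\textbf{Proof of Theorem \ref{thm:main}:} There is an integer $C=C(\ep)\ge2$ such that
\[
\P(\rank A<r)\le\P(\nu(G)<r)+n^{-2}
\]
whenever $n\ge C$ and $\delta\le(\ln n)^{-C}$. Otherwise a sequence of counterexamples with $C\to\infty$ would contradict Theorem \ref{thm:asym}.

Choose $c\le1/C$ so small that $n'=\lfloor\exp(\delta^{-1/C})\rfloor\ge C$ for all $\delta\le c$. If $n>n'$, then $n\exp(-\delta^{-c})\ge1$ and there is nothing to prove. If $n\le n'$, add zero rows and columns to reach size $n'$. The error is then at most $(n')^{-2}\le\exp(-\delta^{-c})$. \qed

\textbf{Proof of Theorem \ref{thm:W}:} The first inequality holds because $\rank\le\nu$. For the second, apply Theorem \ref{thm:main} with $\delta=p$, taking $p_{ij}=p$ where $w_{ij}\ne0$ and $p_{ij}=0$ elsewhere. \qed

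\textbf{Proof of Corollary \ref{cor:reg}:} We may assume $\ep\le1$. Glebov, Luria and Simkin \cite{GLS} proved the following for $k=\omega(n/\ln^{1/3}n)$. If the edges of a $k$-regular bipartite graph on $2n$ vertices are kept independently with probability $(\ln n+\omega(1))/k$, then the resulting graph has a perfect matching with probability $1-o(1)$. Apply Theorem \ref{thm:main} with $\ep/3$ in place of $\ep$, taking $p_{ij}=(1+\ep/3)\ln n/k$ on the given positions and $p_{ij}=0$ elsewhere. \qed

\section{Extensions and Open Problems}

Theorem \ref{thm:W} carries over to the symmetric model of \cite{CV} when the graph of $W$ is bipartite, since the rank and the matching number are then twice those of one off-diagonal block. We have not proved it for general symmetric matrices. There the determinant is quadratic in the entries at a vertex, and Lemma \ref{lem:poisson} no longer applies.

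\begin{conjecture}
Theorem \ref{thm:W} holds for the symmetric sparsification of any symmetric matrix $W$.
\end{conjecture}

Our results say nothing once the probabilities exceed a negative power of $\ln n$. One reason is that we integrate \eqref{eq:diff} over about $\ln n$ scales of the budget. We know of no example in which the dimension matters.

\begin{conjecture}
Theorem \ref{thm:main} holds without the term $n\exp(-\delta^{-c})$.
\end{conjecture}

\end{document}
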